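\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Coll}{\mathrm{Coll}(\omega,\lambda)}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\title{The Algebras $\pow(\omega)/\fin$ and $\pow(\omega_1)/\fin$ Can Be Isomorphic Without the Axiom of Choice}
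\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Katowice problem asks whether the Boolean algebras $\pow(\omega)/\fin$ and $\pow(\omega_1)/\fin$ can be isomorphic. Po\'or and Zhang recently proved in $\ZFC$ that they are not. Hart and van Mill had pointed out that the problem is also meaningful in $\ZF$, and we show that there it has the opposite answer. We construct a model of $\ZF$, with the same cardinals and cofinalities as $L$, in which $\pow(\kappa)/\fin$ is isomorphic to $\pow(\omega)/\fin$ for every infinite cardinal $\kappa$ up to a prescribed bound. Thus the theorem of Balcar and Frankiewicz also needs choice. In the same model, $\pow(\omega_1)/\NS_{\omega_1}$ and all quotients of $\pow(\omega)$ by proper analytic ideals containing the finite sets are isomorphic to $\pow(\omega)/\fin$. No large cardinals are used.
\end{abstract}

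\section{Introduction}

Arguments about a quotient structure usually begin by choosing representatives for some of its elements. When infinitely many elements are involved this is a use of the axiom of choice, and one may ask whether it affects only the proof or also the isomorphism type of the quotient.

We consider this question for the algebras $\pow(\kappa)/\fin$, where $\kappa$ is an infinite well-ordered cardinal. The \emph{Katowice problem}, due to Turza\'nski, asks whether two of them can be isomorphic for distinct values of $\kappa$. Under choice this is the same as asking whether the \v{C}ech--Stone remainders $\kappa^*$ of two discrete spaces of different sizes can be homeomorphic. Balcar and Frankiewicz~\cite{BF,Fr} proved in $\ZFC$ that the only possible pair is $\omega,\omega_1$. That case stayed open for almost fifty years; see~\cite{CDHV} for consequences of an isomorphism. It has now been excluded by Po\'or and Zhang~\cite{PZ}, whose proof chooses representatives for $\aleph_1$ many elements of $\pow(\omega)/\fin$.

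In their list of problems on $\beta\mathbb N$, Hart and van Mill observe that the algebraic form of the Katowice problem makes sense in $\ZF$~\cite[Question 36 in the arXiv version]{HvM}. Without nonprincipal ultrafilters the two remainders are empty, but this says nothing about whether the two algebras are isomorphic. To our knowledge this form of the problem has not been settled for any pair of cardinals.

We show that isomorphisms can exist. Given an infinite cardinal $\theta$ of $L$, we construct a model of $\ZF$ with the cardinals and cofinalities of $L$ in which
\[ \pow(\kappa)/\fin\cong\pow(\omega)/\fin\qquad\text{for all infinite }\kappa\le\theta \]
(Theorem~\ref{thm:main}). So neither the theorem of Po\'or and Zhang nor that of Balcar and Frankiewicz is provable in $\ZF$, even assuming that all successor alephs are regular. The construction uses little about the ideal of finite sets. In the same model $\pow(\omega)/\fin$ is isomorphic to the quotients by the ideals $[\kappa]^{<\mu}$ and $\NS_\kappa$ for $\kappa\le\theta$, and to $\pow(\omega)/I$ for every proper analytic ideal $I\supseteq\fin$. In $\ZFC$, by contrast, Borel ideals already give continuum many nonisomorphic quotients~\cite{Ol}. Our model has no nonprincipal ultrafilter over $\omega$, and countable choice fails in it when $\theta$ is uncountable. We do not know whether either feature can be avoided for the pair $\omega,\omega_1$.

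All these algebras are atomless, so it is natural to force with finite partial isomorphisms. Done directly, this collapses $\omega_1$. There are two tasks:
\begin{enumerate}
\item Restrict the way in which a finite partial isomorphism may be extended, while still allowing every set to receive an image.
\item Prove that the generic isomorphism defines no sets of ordinals beyond those that the conditions already provide.
\end{enumerate}
For the first we require each new image to be Cohen generic, subject only to the Boolean relations already imposed (Definition~\ref{dfn:step}). The second follows from an amalgamation theorem for such extensions (Theorem~\ref{thm:amalgamation} and Lemma~\ref{lem:ordinals}).

Several of the techniques have precedents. Finite changes of a Cohen generic are the symmetries behind Feferman's model~\cite{Fe}, and our use of a collapse follows Solovay~\cite{So}. Deducing from amalgamation that one condition decides all statements about its parameters is the pattern of the balanced forcing of Larson and Zapletal~\cite{LZ}. Fatalini and Serafin~\cite[Section 5]{FS} amalgamate conditions that lie in correlated, rather than mutually generic, Cohen extensions of $L$. We need correlated generics as well, since two conditions that assign mutually generic images to the same set are incompatible. The passage from single extensions to finite chains of them is a definable version of the strip lemma in the proof of the Church--Rosser theorem~\cite{Ba}.

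Section~\ref{sec:prelim} collects the background. The forcing is defined in Section~\ref{sec:matchings}, its amalgamation property is proved in Section~\ref{sec:amalgamation}, and the model is built in Section~\ref{sec:model}. Section~\ref{sec:reps}, which can be read on its own, records a fragment of choice that every such model must violate.

\section{Preliminaries}\label{sec:prelim}

Cardinals are initial ordinals. An \emph{ideal} on a set is always proper and contains the finite subsets. In a forcing, $q\le p$ means that $q$ is stronger than $p$. We speak of generic extensions of $L$ with the usual conventions, and refer to~\cite{Je} for forcing and absoluteness and to~\cite{Ke} for descriptive set theory. Until the end of Section~\ref{sec:model}, $\theta$ is a fixed infinite cardinal of $L$.

\subsection{Codes for ideals}

We need to refer to the same ideal in several models.

\begin{dfn}\label{dfn:code}
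A \emph{code} $a$ is an object of one of the following three kinds. Each has an underlying set $S_a$ and a notion of \emph{null} subset of $S_a$.
\begin{enumerate}[i.]
\item A pair $(\kappa,\mu)$ of infinite cardinals of $L$ with $\mu\le\kappa\le\theta$. Here $S_a=\kappa$, and a set is null when its order type is less than $\mu$.
\item A pair $(\kappa,0)$, where $\kappa\le\theta$ is regular and uncountable in $L$. Here $S_a=\kappa$, and a set is null when it is disjoint from a closed unbounded subset of $\kappa$ that belongs to $L$.
\item A tree $T$ on $2\times\omega$ whose projection $p[T]\subseteq\pow(\omega)$ is an ideal. Here $S_a=\omega$, and the null sets are the members of $p[T]$.
\end{enumerate}
A subset of $S_a$ is \emph{positive} if it is not null, and \emph{conull} if its complement is null. ``Almost everywhere'' means on a conull set.
\end{dfn}

By the absoluteness theorems of Shoenfield and Mostowski, being a code and being null are absolute between transitive models of $\ZF$ containing all ordinals. In any such model with the same cardinals as $L$, the null sets form an ideal on $S_a$. The reader interested only in the Katowice problem may keep just the codes $(\omega,\omega)$ and $(\omega_1^L,\omega)$, for which null means finite.

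\subsection{Intermediate models of a collapse}

Put $\lambda=(\theta^+)^L$, and let $W$ be a generic extension of $L$ by $\Coll$. We work in $W$ until Section~\ref{sec:model}.

\begin{dfn}
A \emph{small model} is a model $N=L[g]$, where $g\in W$ is generic over $L$ for a poset which in $L$ is ccc and has size at most $\theta$.
\end{dfn}

A small model $N$ equals $L(\pow(\theta)\cap N)$. When $N$ occurs as an entry of a tuple or as a parameter, it stands for the set $\pow(\theta)\cap N$, which is an element of $N$. The following facts are standard.

\begin{lemma}\label{lem:small}
Let $N$ be a small model.
\begin{enumerate}[a.]
\item $N$ has the same cardinals and cofinalities as $L$. If $\kappa$ is regular and uncountable in $L$, every closed unbounded subset of $\kappa$ in $N$ contains one from $L$.
\item Suppose that $\QQ\in N$ is ccc and has size at most $\theta$ in $N$. Then $W$ contains $\QQ$-generic filters over $N$, and $N[h]$ is small for each such filter $h$.
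\item For each formula $\phi$ and each $z\in N$, we have $W\models\phi(z)$ if and only if $\Coll$ forces $\phi(\check z)$ over $N$. In particular, a set of ordinals definable in $W$ from a parameter in $N$ belongs to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) holds for every ccc extension. Counting nice names shows that $\pow(\theta)\cap N$ has size $\lambda$ in $N$, so it is countable in $W$. This gives the generic filters in (b). The model $N[h]$ is small because a two-step iteration of ccc posets of size at most $\theta$ is ccc and has a dense subset of size at most $\theta$.

For (c) we use the factor theorem for the collapse~\cite[Ch.~26]{Je}: if $X\in W$ is a set of ordinals, then either $W=L[X]$ or $W$ is a $\Coll$-generic extension of $L[X]$. Since $\lambda$ is uncountable in $N$, the second alternative applies to $N$. Now use the weak homogeneity of $\Coll$.
\end{proof}

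\subsection{Cohen forcing}

It is convenient to let the set of possible values depend on the coordinate.

\begin{dfn}
Let $N$ be a small model and let $\vec F=\tup{F_j:j\in J}\in N$ be a family of nonempty finite sets, with $|J|\le\theta$ in $N$. The poset $\CC(\vec F)$ consists of the finite partial choice functions for $\vec F$, ordered by reverse inclusion. We call it a \emph{Cohen poset} of $N$, and we identify a generic filter with its union, an element of $\prod_{j\in J}F_j$.
\end{dfn}

In $N$ these posets are ccc and have size at most $\theta$, and the product of two of them is again a Cohen poset. Coordinates $j$ with $|F_j|=1$ have no effect and may be added or dropped.

\begin{lemma}\label{lem:cohen}
Let $N$ be a small model, $\CC(\vec F)$ a Cohen poset of $N$, and $y\in W$ generic for it over $N$.
\begin{enumerate}[a.]
\item If $y'\in\prod_jF_j$ differs from $y$ at finitely many coordinates, then $y'$ is generic over $N$ and $N[y']=N[y]$.
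\item Let $\tup{\pi_j:j\in J}\in N$ be a family of surjections $\pi_j\colon F_j\to E_j$, and put $u(j)=\pi_j(y(j))$. Then $u$ is $\CC(\vec E)$-generic over $N$, and $y$ is generic over $N[u]$ for $\CC(\tup{\pi_j^{-1}\{u(j)\}:j\in J})$.
\item If $z\in N$ and $W\models\phi(y,z)$, then there is a finite $p\subseteq y$ such that $W\models\phi(y',z)$ for every $y'\in W$ which is generic over $N$ and extends $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), permute finitely many of the sets $F_j$. This gives an automorphism of $\CC(\vec F)$ in $N$ taking $y$ to $y'$.

For (b), write $\pi p$ for the condition $j\mapsto\pi_j(p(j))$. The map $p\mapsto(\pi p,\check p)$ embeds $\CC(\vec F)$ in the two-step iteration described in the statement. The conditions $(q,\check p)$ with $q\supseteq\pi p$ are dense in that iteration. For such a condition, surjectivity lets us extend $p$ to some $p'$ with $\pi p'=q$. Hence the embedding is dense.

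For (c), Lemma~\ref{lem:small}(c) shows that $N[y]$ satisfies ``$\Coll$ forces $\phi(\check y,\check z)$''. Take $p\subseteq y$ forcing this over $N$, and apply Lemma~\ref{lem:small}(c) to $N[y']$.
\end{proof}

Apart from absoluteness, the next lemma is all that the construction needs to know about the ideals.

\begin{lemma}\label{lem:split}
Let $N$ be a small model, $a\in N$ a code, $X\in N$ a positive subset of $S_a$, and $F\in N$ a nonempty finite set. If $y\colon X\to F$ is in $W$ and is generic over $N$ for the finite partial functions from $X$ to $F$, then $y^{-1}\{t\}$ is positive for every $t\in F$.
\end{lemma}

\begin{proof}
By genericity, $y^{-1}\{t\}$ meets every infinite subset of $X$ that lies in $N$. If $a=(\kappa,\mu)$ is of the first kind, then $N$ contains a sequence of $\mu$ pairwise disjoint infinite subsets of $X$. Since $\mu$ is a cardinal of $N[y]$, the order type of $y^{-1}\{t\}$ is at least $\mu$. If $a$ is of the second kind, then $X$ has infinite intersection with every closed unbounded set from $L$, so $y^{-1}\{t\}$ meets each of them.

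Suppose that $a$ is of the third kind, and work in $N$. The sets
\[ Z_t=\{v\in F^X: v^{-1}\{t\}\text{ is null}\}\qquad(t\in F) \]
are analytic and invariant under finite changes. By the topological zero--one law each is meager or comeager. Permuting $F$ shows that the same alternative holds for all $t$. As $X$ is positive, $\bigcap_tZ_t=\emptyset$, so they are all meager. Cover $Z_t$ by countably many closed nowhere dense sets. This inclusion is a $\mathbf{\Pi}^1_1$ statement, so it remains true in $W$. The generic $y$ avoids these closed sets, and therefore $y^{-1}\{t\}$ is positive.
\end{proof}

\section{Matchings}\label{sec:matchings}

An isomorphism between finite subalgebras of several quotients can be described by coloring the underlying sets with a common set of colors.

\begin{dfn}
Let $a$ be a code. An \emph{$a$-coloring} is a function from a conull subset of $S_a$ onto a finite set, all of whose fibers are positive. A \emph{matching} is a tuple
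\[ \sigma=(N,\Sigma,C,\tup{c_a:a\in\Sigma}), \]
where $N$ is a small model, $\Sigma\in N$ is a finite set of codes, $C$ is a nonempty finite set of colors, and each $c_a\in N$ is an $a$-coloring onto $C$.

Two matchings are \emph{equivalent}, written $\sigma\approx\sigma'$, if they have the same model and the same codes, and a single bijection between their sets of colors makes all corresponding colorings agree almost everywhere.
\end{dfn}

We write $N_\sigma$, $\Sigma_\sigma$, $C_\sigma$, $c_a^\sigma$ for the components of $\sigma$. Note that $\sigma\in N_\sigma$. Officially colors are natural numbers, so that the matchings form a set. When we use another finite set of colors we number it arbitrarily, which determines the matching up to equivalence.

To extend a matching, we first refine the colorings separately. We then let a generic copy each refinement to all the other underlying sets.

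\begin{dfn}\label{dfn:refinement}
A \emph{refinement} of the matching $\sigma=(N,\Sigma,C,\tup{c_a:a\in\Sigma})$ is a family $r=\tup{d_a:a\in\Sigma_r}\in N$ such that
\begin{enumerate}[i.]
\item $\Sigma_r\supseteq\Sigma$ is a finite set of codes, and each $d_a$ is an $a$-coloring onto some set $D_a$;
\item for each $a\in\Sigma$ there is a map $p_a\colon D_a\to C$ with $c_a=p_a\circ d_a$ almost everywhere.
\end{enumerate}
Because fibers are positive, each $p_a$ is unique and surjective. Define
\[ C_r=\Big\{t=(t_*,\tup{t_a:a\in\Sigma_r})\in C\times\prod_{a\in\Sigma_r}D_a \;:\; p_a(t_a)=t_*\text{ for all }a\in\Sigma\Big\}. \]
For $a\in\Sigma_r$ and $\xi\in\dom d_a$ put
\[ F^r_{a,\xi}=\{t\in C_r:t_a=d_a(\xi)\}. \]
These sets are nonempty because the maps $p_b$, for $b\in\Sigma$, are surjective. We write $\CC_r$ for the Cohen poset of $N$ given by the family of all $F^r_{a,\xi}$.
\end{dfn}

A $\CC_r$-generic $y$ over $N$ consists of functions $y_a\colon\dom d_a\to C_r$, where $y_a(\xi)=y(a,\xi)$. Each $y_a$ is an $a$-coloring onto $C_r$: to see that the fiber over $t$ is positive, apply Lemma~\ref{lem:split} to the restriction of $y_a$ to $d_a^{-1}\{t_a\}$.

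\begin{dfn}\label{dfn:step}
Let $r$ be a refinement of $\sigma$, let $\QQ$ be a Cohen poset of $N_\sigma$, and let $(y,h)\in W$ be $\CC_r\times\QQ$-generic over $N_\sigma$. Put
\[ \sigma[r,y,h]=\big(N_\sigma[y,h],\ \Sigma_r,\ C_r,\ \tup{y_a:a\in\Sigma_r}\big). \]
A \emph{one-step extension} of $\sigma$ is a matching equivalent to one of this form. The forcing $\PP$ is the set of all matchings, where $\tau\le\sigma$ if $\tau$ is reached from $\sigma$ by finitely many one-step extensions.
\end{dfn}

Equivalent matchings have the same refinements, and the associated posets differ only by a renaming of colors. So whether $\tau$ is a one-step extension of $\sigma$ depends only on the equivalence classes of $\sigma$ and $\tau$. For the \emph{trivial refinement} $r=\tup{c_a:a\in\Sigma}$ all the sets $F^r_{a,\xi}$ are singletons. Taking $\QQ$ trivial as well, we see that equivalent matchings are one-step extensions of each other. The preorder $\PP$ is definable in $W$ from $\theta$.

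Say that $\sigma$ \emph{represents} a pair $(a,X)$ \emph{by} $E\subseteq C_\sigma$ if $a\in\Sigma_\sigma$, $X\in\pow(S_a)\cap N_\sigma$, and $X$ differs from $(c^\sigma_a)^{-1}[E]$ by a null set.

\begin{lemma}\label{lem:extend}
Let $\sigma$ be a matching.
\begin{enumerate}[a.]
\item If $\tau\le\sigma$, then $N_\sigma\subseteq N_\tau$ and $\Sigma_\sigma\subseteq\Sigma_\tau$. Moreover, there is a map $\rho\colon C_\tau\to C_\sigma$ such that whenever $\sigma$ represents $(a,X)$ by $E$, $\tau$ represents it by $\rho^{-1}[E]$.
\item If $a\in N_\sigma$ is a code and $X\in\pow(S_a)\cap N_\sigma$, then the matchings that represent $(a,X)$ are dense below $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider $\tau=\sigma[r,y,h]$. Let $\rho(t)=t_*$. For every $a\in\Sigma_\sigma$ we have $\rho\circ y_a=p_a\circ d_a$, which equals $c^\sigma_a$ almost everywhere.

(b) Let $\tau\le\sigma$. If $a\in\Sigma_\tau$ let $c=c_a^\tau$, and otherwise let $c$ be a constant function on $S_a$. Obtain $d_a$ from the function $\xi\mapsto(c(\xi),\chi_X(\xi))$ by removing its null fibers from the domain. Together with $d_b=c_b^\tau$ for $b\in\Sigma_\tau\setminus\{a\}$, this is a refinement $r$ of $\tau$. Up to a null set, $X$ is a union of fibers of $d_a$. In any $\tau[r,y,h]$, each fiber of $d_a$ is a union of fibers of $y_a$.
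\end{proof}

\section{Amalgamating definable sets of extensions}\label{sec:amalgamation}

Two given extensions of a matching may well be incompatible. The next theorem says that a definable property of a one-step extension cannot be responsible for this.

\begin{thm}\label{thm:amalgamation}
Let $\sigma$ be a matching. Let $\cU_0$ and $\cU_1$ be nonempty sets of one-step extensions of $\sigma$, both definable in $W$ from parameters in $N_\sigma$. Then there are $\sigma_0\in\cU_0$ and $\sigma_1\in\cU_1$ with a common one-step extension.
\end{thm}

\begin{proof}
Write $\sigma=(N,\Sigma,C,\tup{c_a:a\in\Sigma})$. We may assume that $\cU_0$ and $\cU_1$ are closed under equivalence. For $i<2$, fix a refinement $r^i=\tup{d^i_a:a\in\Sigma^i}$ of $\sigma$ and a Cohen poset $\QQ^i$ of $N$ such that $\sigma[r^i,y,h]\in\cU_i$ for at least one generic pair $(y,h)$. Let $D^i_a$ be the range of $d^i_a$, and for $a\in\Sigma$ let $p^i_a\colon D^i_a\to C$ be the associated map.

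\medskip
\textbf{Step I: a common refinement.}
Let $\Sigma_r=\Sigma^0\cup\Sigma^1$. For $a\in\Sigma_r$, consider the function
\[ \xi\longmapsto\tup{d^i_a(\xi): i<2,\ a\in\Sigma^i}. \]
It is defined on a conull set and has finite range. Removing its null fibers gives an $a$-coloring $d_a\colon T_a\to D_a$ in $N$. For $a\in\Sigma^i$ let $q^i_a\colon D_a\to D^i_a$ be the coordinate projection. Then $d^i_a=q^i_a\circ d_a$ on $T_a$, and $q^i_a$ is surjective because the fibers of $d^i_a$ are positive. The family $r=\tup{d_a:a\in\Sigma_r}$ is a refinement of $\sigma$, with
\[ p_a=p^0_a\circ q^0_a=p^1_a\circ q^1_a\qquad(a\in\Sigma). \]

We may assume that $\dom d^i_a=T_a$ for all $i<2$ and $a\in\Sigma^i$. Indeed, restricting $d^i_a$ to $T_a$ does not change $C_{r^i}$. If the discarded coordinates of $\CC_{r^i}$ are moved into $\QQ^i$, then the original generic gives a matching equivalent to the original one.

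We claim that
\begin{equation}\label{eq:all}
\sigma[r^i,y,h]\in\cU_i\quad\text{for every $\CC_{r^i}\times\QQ^i$-generic $(y,h)\in W$ over $N$.}
\end{equation}
By Lemma~\ref{lem:cohen}(c), this holds for all generic pairs extending a certain finite condition. Any generic pair can be changed at finitely many coordinates so as to extend that condition. By Lemma~\ref{lem:cohen}(a), and because finite sets are null, the change replaces the matching by an equivalent one. This proves~\eqref{eq:all}.

\medskip
\textbf{Step II: comparing the colors.}
For $i<2$ define $\pi^i\colon C_r\to C_{r^i}$ by
\[ \pi^i(t)=\big(t_*,\tup{q^i_a(t_a):a\in\Sigma^i}\big). \]
The map $t\mapsto(\pi^i(t),\tup{t_a:a\in\Sigma_r})$ is a bijection from $C_r$ onto
\begin{equation}\label{eq:fiber}
\Big\{(u,\tup{j_a:a\in\Sigma_r})\in C_{r^i}\times\prod_{a\in\Sigma_r}D_a\;:\;q^i_a(j_a)=u_a\text{ for all }a\in\Sigma^i\Big\}.
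\end{equation}
Its inverse sends $(u,\tup{j_a})$ to $(u_*,\tup{j_a})$. The latter tuple is in $C_r$ because $p_a(j_a)=p^i_a(u_a)=u_*$ for $a\in\Sigma$.

It follows that for $a\in\Sigma^i$ and $\xi\in T_a$, the map $\pi^i$ takes $F^r_{a,\xi}$ \emph{onto} $F^{r^i}_{a,\xi}$. To see this, let $u\in F^{r^i}_{a,\xi}$, so that $u_a=q^i_a(d_a(\xi))$. Put $j_a=d_a(\xi)$. For $b\in\Sigma^i\setminus\{a\}$ pick $j_b$ with $q^i_b(j_b)=u_b$, and for $b\in\Sigma_r\setminus\Sigma^i$ pick any $j_b\in D_b$. The resulting element of~\eqref{eq:fiber} corresponds to some $t\in F^r_{a,\xi}$ with $\pi^i(t)=u$.

\medskip
\textbf{Step III: choosing the generics.}
Take $(y,h^0,h^1)\in W$ generic over $N$ for $\CC_r\times\QQ^0\times\QQ^1$, and put
\[ \tau=\sigma[r,y,(h^0,h^1)]. \]
Fix $i<2$, and define $y^i_a=\pi^i\circ y_a$ for $a\in\Sigma^i$. Apply Lemma~\ref{lem:cohen}(b) to $(y,h^0,h^1)$ with the following surjections: $\pi^i$ at the coordinates $(a,\xi)$ with $a\in\Sigma^i$, the identity at the coordinates of $\QQ^i$, and constant maps at all other coordinates.

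The first conclusion of the lemma is that $(y^i,h^i)$ is $\CC_{r^i}\times\QQ^i$-generic over $N$. So by~\eqref{eq:all},
\[ \sigma_i=\sigma[r^i,y^i,h^i]\in\cU_i. \]
The second conclusion is that $(y,h^{1-i})$ is generic over $N_{\sigma_i}=N[y^i,h^i]$ for $\CC(\vec H)\times\QQ^{1-i}$, where for $\xi\in T_a$
\begin{equation}\label{eq:quotient}
H_{a,\xi}=
\begin{cases}
\{t\in C_r: t_a=d_a(\xi)\text{ and }\pi^i(t)=y^i_a(\xi)\}&\text{if }a\in\Sigma^i,\\
\{t\in C_r: t_a=d_a(\xi)\}&\text{if }a\in\Sigma_r\setminus\Sigma^i.
\end{cases}
\end{equation}

\medskip
\textbf{Step IV: $\tau$ is a one-step extension of $\sigma_i$.}
We exhibit a refinement $s=\tup{e_a:a\in\Sigma_r}$ of $\sigma_i$ whose poset is $\CC(\vec H)$. For $a\in\Sigma_r\setminus\Sigma^i$ let $e_a=d_a$. For $a\in\Sigma^i$ let
\[ e_a(\xi)=(y^i_a(\xi),d_a(\xi))\qquad(\xi\in T_a). \]
In the latter case the values of $e_a$ lie in $\{(u,j)\in C_{r^i}\times D_a:u_a=q^i_a(j)\}$. Every such pair $(u,j)$ has a positive fiber. This is Lemma~\ref{lem:split}, applied to the positive set $d_a^{-1}\{j\}\in N$, on which $y^i_a$ is a generic function into $\{v\in C_{r^i}:v_a=q^i_a(j)\}$. Hence $s$ is a refinement of $\sigma_i$, and its associated maps are $(u,j)\mapsto u$.

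By Definition~\ref{dfn:refinement}, an element of $C_s$ consists of a color $u\in C_{r^i}$, a pair $(u,j_a)$ with $q^i_a(j_a)=u_a$ for each $a\in\Sigma^i$, and an arbitrary $j_a\in D_a$ for each $a\in\Sigma_r\setminus\Sigma^i$. This is the same as an element of~\eqref{eq:fiber}, so Step II identifies $C_s$ with $C_r$. Under this identification $F^s_{a,\xi}$ is exactly the set $H_{a,\xi}$ of~\eqref{eq:quotient}. Therefore $(y,h^{1-i})$ is $\CC_s\times\QQ^{1-i}$-generic over $N_{\sigma_i}$. It generates the model $N[y,h^0,h^1]$, and so
\[ \tau\approx\sigma_i[s,y,h^{1-i}]. \]
As this holds for both values of $i$, $\tau$ is a common one-step extension of $\sigma_0$ and $\sigma_1$.
\end{proof}

We now pass from one-step extensions to arbitrary ones. A set $O\subseteq\PP$ is \emph{open} if it contains all extensions of its elements.

\begin{lemma}\label{lem:dense}
Let $\sigma$ be a matching, and let $O\subseteq\PP$ be open and definable in $W$ from a parameter $z\in N_\sigma$. If some extension of $\sigma$ belongs to $O$, then $O$ is dense below $\sigma$.
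\end{lemma}

\begin{proof}
Let $O_0=O$, and let $O_{k+1}$ be the set of matchings that have a one-step extension in $O_k$. Each $O_k$ is definable from $z$, $\theta$ and $k$. We prove the following by induction on $k$:
\begin{quote}
if $\tau\in O_k$ and $z\in N_\tau$, then every one-step extension of $\tau$ is in $O_k$.
\end{quote}
For $k=0$ this holds because $O$ is open. Assume it for $k$, and let $\tau\in O_{k+1}$ with $z\in N_\tau$. Let $\cU_0$ be the set of one-step extensions of $\tau$ that are in $O_k$, and $\cU_1$ the set of those that are not in $O_{k+1}$. Then $\cU_0$ is nonempty. If $\cU_1$ were nonempty too, Theorem~\ref{thm:amalgamation} would give $\tau_0\in\cU_0$ and $\tau_1\in\cU_1$ with a common one-step extension $\tau'$. The induction hypothesis applied to $\tau_0$ gives $\tau'\in O_k$. But then $\tau_1\in O_{k+1}$, a contradiction.

By assumption $\sigma\in O_k$ for some $k$. Applying the statement repeatedly, we see that every $\tau\le\sigma$ is in $O_k$, and hence has an extension in $O$.
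\end{proof}

Let $\dot G$ be the canonical name for the $\PP$-generic filter over $W$.

\begin{cor}\label{cor:decide}
If $\sigma$ is a matching, $z\in N_\sigma$, and $\phi$ is a formula, then $\sigma$ decides $\phi(\check z,\dot G)$.
\end{cor}

\begin{proof}
The set of conditions forcing $\phi(\check z,\dot G)$ is open and is definable in $W$ from $z$ and $\theta$. If it contains no extension of $\sigma$, then $\sigma$ forces the negation. Otherwise it is dense below $\sigma$ by Lemma~\ref{lem:dense}, and $\sigma$ forces $\phi(\check z,\dot G)$.
\end{proof}

\section{Forcing the isomorphisms}\label{sec:model}

Let $G$ be $\PP$-generic over $W$. In $W[G]$, let $\cA$ be the set of all quadruples $(a,X,b,Y)$ such that some $\sigma\in G$ represents $(a,X)$ and $(b,Y)$ by the same set of colors. Our model is
\[ M=L(\cA), \]
the least transitive model of $\ZF$ that contains the ordinals and has $\cA$ as an element.

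Every element of $M$ is definable in $W[G]$ from $\cA$, ordinals, and finitely many elements of the transitive closure of $\cA$. The set $\cA$ is definable from $G$ and $\theta$. Each element of its transitive closure lies in $N_\sigma$ for some $\sigma\in G$, and these models form a directed family. Consequently,
\begin{equation}\label{eq:definable}
\begin{gathered}
\text{every element of $M$ is definable in $W[G]$ from $G$}\\
\text{and a parameter in $N_\sigma$, for some $\sigma\in G$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ordinals}
Every set of ordinals in $M$ belongs to $N_\sigma$ for some $\sigma\in G$.
\end{lemma}

\begin{proof}
Let $Z\in M$ be a subset of an ordinal $\gamma$. By~\eqref{eq:definable} there are $\sigma\in G$, $z\in N_\sigma$ and a formula $\phi$ with $Z=\{\alpha<\gamma:W[G]\models\phi(\alpha,z,G)\}$. By Corollary~\ref{cor:decide},
\[ Z=\{\alpha<\gamma:\sigma\Vdash\phi(\check\alpha,\check z,\dot G)\}. \]
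Thus $Z$ is definable in $W$ from $(\sigma,z,\gamma,\theta)\in N_\sigma$, and $Z\in N_\sigma$ by Lemma~\ref{lem:small}(c).
\end{proof}

For a code $a\in M$, let $\mathbb B_a$ be the quotient of $\pow(S_a)$ by the null sets, as computed in $M$. By Lemmas~\ref{lem:ordinals} and~\ref{lem:small}(a), $M$ has the same cardinals as $L$, so the null sets do form an ideal there.

\begin{lemma}\label{lem:iso}
For all codes $a,b\in M$, the relation
\[ \Phi_{a,b}=\{([X],[Y]):(a,X,b,Y)\in\cA\} \]
belongs to $M$ and is an isomorphism from $\mathbb B_a$ onto $\mathbb B_b$.
\end{lemma}

\begin{proof}
The relation is defined in $M$ from $\cA$. Let $X\in\pow(S_a)\cap M$. Since $a$, $b$ and $X$ can be coded by one set of ordinals, they lie in $N_\sigma$ for some $\sigma\in G$. By Lemma~\ref{lem:extend} and genericity, some $\tau\in G$ has $b\in\Sigma_\tau$ and represents $(a,X)$, say by $E$. Put $Y=(c^\tau_b)^{-1}[E]$. Then $(a,X,b,Y)\in\cA$, and in particular $Y\in M$. So the domain of $\Phi_{a,b}$ is $\mathbb B_a$. By symmetry its range is $\mathbb B_b$.

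Now let $(a,X,b,Y)$ and $(a,X',b,Y')$ belong to $\cA$. Since $G$ is a filter, Lemma~\ref{lem:extend}(a) gives a single $\tau\in G$ that witnesses both, with sets of colors $E$ and $E'$. All fibers of $c^\tau_a$ and $c^\tau_b$ are positive, so
\[ [X]\le[X']\iff E\subseteq E'\iff[Y]\le[Y']. \]
Hence $\Phi_{a,b}$ is a bijection that preserves the order in both directions, and so it is an isomorphism of Boolean algebras.
\end{proof}

The next lemma is not needed for the isomorphisms. It places $M$ among the models that Hart and van Mill mention, and its proof is Feferman's argument~\cite{Fe}.

\begin{lemma}\label{lem:ultrafilter}
In $M$ every ultrafilter over $\omega$ is principal.
\end{lemma}

\begin{proof}
Let $U$ be an ultrafilter over $\omega$ in $M$. By~\eqref{eq:definable} we can write $U=\{X:W[G]\models\psi(X,z,G)\}$, with $\sigma\in G$ and $z\in N_\sigma$. For $h\in2^\omega\cap W$ Cohen generic over $N_\sigma$, let $\sigma[h]$ be the matching obtained from $\sigma$ by replacing its model with $N_\sigma[h]$. This is a one-step extension of $\sigma$, given by the trivial refinement.

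The set of conditions that extend some $\sigma[h]$ is open and definable from $\sigma$ and $\theta$. By Lemma~\ref{lem:dense} it is dense below $\sigma$, so we can fix $h$ with $\sigma[h]\in G$. By Lemma~\ref{lem:extend}(b) both fibers of $h$ occur in quadruples of $\cA$, so they are in $M$. Choose $j<2$ with $h^{-1}\{j\}\in U$.

By Corollary~\ref{cor:decide}, $\sigma[h]$ forces $\psi(h^{-1}\{j\},z,\dot G)$. By Lemma~\ref{lem:cohen}(c) there is a finite $p\subseteq h$ such that the same statement holds with any Cohen generic $h'\supseteq p$ in $W$ in place of $h$. Let $h'$ agree with $h$ on $\dom p$ and with $1-h$ elsewhere. Then $h'$ is generic and $\sigma[h']=\sigma[h]\in G$, so $(h')^{-1}\{j\}\in U$. The intersection of these two members of $U$ is finite, so $U$ is principal.
\end{proof}

\begin{thm}\label{thm:main}
Let $\theta$ be an infinite cardinal of $L$. In a generic extension of $L$ there is an inner model $M$ of $\ZF$, with the same cardinals and cofinalities as $L$, in which each of the following Boolean algebras is isomorphic to $\pow(\omega)/\fin$:
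\begin{enumerate}
\item $\pow(\kappa)/[\kappa]^{<\mu}$ for all infinite cardinals $\mu\le\kappa\le\theta$, and in particular $\pow(\kappa)/\fin$;
\item $\pow(\kappa)/\NS_\kappa$ for every regular uncountable $\kappa\le\theta$, where $\NS_\kappa$ is the nonstationary ideal;
\item $\pow(\omega)/I$ for every proper analytic ideal $I$ containing the finite sets.
\end{enumerate}
Moreover, $M$ contains no nonprincipal ultrafilter over $\omega$.
\end{thm}

\begin{proof}
Take $M=L(\cA)$. By Lemma~\ref{lem:ordinals}, every function between ordinals in $M$ lies in a small model, so $M$ has the cardinals and cofinalities of $L$. For the same reason, every closed unbounded subset of a regular uncountable cardinal in $M$ contains one from $L$. Hence the codes of the first two kinds describe the ideals $[\kappa]^{<\mu}$ and $\NS_\kappa$ of $M$. An analytic ideal of $M$ is the projection of a tree in $M$, and that tree is a code of the third kind.

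So each algebra in the list is $\mathbb B_a$ for a code $a\in M$, and $\pow(\omega)/\fin$ is $\mathbb B_{(\omega,\omega)}$. Now apply Lemmas~\ref{lem:iso} and~\ref{lem:ultrafilter}.
\end{proof}

Taking $\theta=\aleph_\omega^L$ gives the following.

\begin{cor}
If $\ZF$ is consistent, then so is $\ZF$ together with the statements that every successor aleph is regular and that
\[ \pow(\omega_n)/\fin\cong\pow(\omega)/\fin\qquad\text{for all }n<\omega. \]
\end{cor}

\begin{rmk}
Some bound $\theta$ is necessary. Each infinite cardinal $\kappa$ injects into $\pow(\kappa)/\fin$, so $\pow(\kappa)/\fin\not\cong\pow(\omega)/\fin$ once $\kappa$ reaches the Hartogs number of $\pow(\omega)/\fin$.

Also, for $\theta\ge\omega_1$ the full conclusion of Theorem~\ref{thm:main} contradicts countable choice. That axiom implies that no strictly increasing $\omega$-sequence in $\pow(\omega)/\fin$ has a supremum. But when $\omega_1$ is regular, the sets $\omega_1\times n$ have supremum $\omega_1\times\omega$ modulo countable sets.
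\end{rmk}

\section{Choosing representatives}\label{sec:reps}

For comparison with Theorem~\ref{thm:main}, we record a fragment of choice that suffices for a negative answer. The argument is that of Po\'or and Zhang~\cite{PZ}. We only keep track of the choices it makes and avoid assuming that $\omega_1$ is regular.

\begin{prop}[$\ZF$]\label{prop:reps}
Suppose that every $\omega_1$-sequence of elements of $\pow(\omega)/\fin$ has a sequence of representatives. Then $\pow(\omega)/\fin\not\cong\pow(\omega_1)/\fin$.
\end{prop}

\begin{proof}
Suppose that $\Phi\colon\pow(\omega_1\times\omega)/\fin\to\pow(\omega)/\fin$ is an isomorphism. Write $A\sim x$ for $\Phi([A])=[x]$, and put $A_\alpha=\{n:(\alpha,n)\in A\}$. Here ``almost all $\alpha$'' means all but countably many. We use the fact, provable in $\ZF$, that a countable union of finite sets of ordinals is countable.

Choose sets $S_\alpha$ with $\{\alpha\}\times\omega\sim S_\alpha$, and pairwise disjoint sets $R_n$ with $\omega_1\times\{n\}\sim R_n$. Put $R(x)=\bigcup_{n\in x}R_n$. If $A\sim R(x)$, then $A$ and $\omega_1\times x$ differ by a finite set in each row $\omega_1\times\{n\}$. So for almost all $\alpha$,
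\begin{equation}\label{eq:rows}
A_\alpha=x,\qquad\text{and hence}\qquad\{\alpha\}\times x\sim S_\alpha\cap R(x).
\end{equation}

Let $f(\alpha,n)=\min(S_\alpha\cap R_n)$, or $0$ if this set is empty. Choose pairwise disjoint sets $V_k\subseteq\omega\setminus(k+1)$ with $f^{-1}\{k\}\sim V_k$. Define $B\subseteq\omega$ by recursion so that $m\in B$ if and only if $m\in V_k$ for some $k\notin B$, and fix $A\sim B$. Considering each fiber of $f$ separately, we find that for almost all $\alpha$,
\begin{equation}\label{eq:diagonal}
n\in A_\alpha\iff f(\alpha,n)\notin B\qquad\text{for all }n.
\end{equation}

For $\xi<\omega_1$, let $\alpha_\xi<\omega_1$ be the least ordinal not used earlier such that $\{\alpha_\xi\}\times S_\xi\sim S_{\alpha_\xi}\cap R(S_\xi)$. It exists by~\eqref{eq:rows}. Choose $D_\xi\subseteq\omega$ with $\{\xi\}\times D_\xi\sim S_\xi\cap A_{\alpha_\xi}$, and fix $x$ with $\bigcup_\xi(\{\xi\}\times D_\xi)\sim x$. Then $x\cap S_\xi=^*A_{\alpha_\xi}\cap S_\xi$ for every $\xi$, where $=^*$ is equality modulo finite sets.

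Fix $A'\sim R(x)$, and take $\xi$ such that $\alpha=\alpha_\xi$ satisfies both~\eqref{eq:diagonal} and $A'_\alpha=x$. Let $Y=S_\alpha\cap R(S_\xi)$. The sets $A$ and $A'$ differ by a finite set on $\{\alpha\}\times S_\xi$, so $B\cap Y=^*R(x)\cap Y$. The set $Y$ is infinite and has finite intersection with each $R_n$. So there are infinitely many $n\in S_\xi$ with $S_\alpha\cap R_n\ne\emptyset$, and for these $n$ the values $f(\alpha,n)$ are distinct elements of $Y$. For all but finitely many of them,
\[ n\in A_\alpha\iff n\in x\iff f(\alpha,n)\in R(x)\iff f(\alpha,n)\in B, \]
contrary to~\eqref{eq:diagonal}.

The only infinite families chosen were the $S_\alpha$, $R_n$, $V_k$ and $D_\xi$. Each is a sequence of representatives of length at most $\omega_1$, up to explicit finite corrections.
\end{proof}

\section{Outlook}

Theorem~\ref{thm:main} and Proposition~\ref{prop:reps} leave open what happens under the most familiar weak forms of choice.

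\begin{quest}
Is $\pow(\omega)/\fin\cong\pow(\omega_1)/\fin$ consistent with $\ZF$ and countable choice, or with $\ZF+\DC$?
\end{quest}

\begin{quest}
Is it consistent with $\ZF$ and the Boolean prime ideal theorem that $\omega^*$ and $\omega_1^*$ are homeomorphic?
\end{quest}

By Proposition~\ref{prop:reps}, a model for either question has no set of representatives for $\pow(\omega)/\fin$. This alone is no obstacle: Zapletal~\cite{Za} has shown that the Boolean prime ideal theorem and $\DC$ together do not yield such a set.

\end{document}
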